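\documentclass[aps,pra,11pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal atomic initial conditions for nonclassical light in the ladder-type three-level Jaynes-Cummings model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how an arbitrary pure or mixed initial state of a ladder-type three-level atom controls the nonclassicality of a resonant cavity field prepared in a coherent state $\ket{\alpha}$. We prove that the light is nonclassical at every positive time. For large $\alpha$, we obtain the sharp infimum over all times of the Mandel $\mathcal{Q}$ parameter and a closed formula for the Wigner negativity on the revival time scale. At long times the negativity concentrates at $C\alpha$, with $C$ an explicit function of the atomic state. The intermediate level, previously reported to give classical light, maximizes $C$ among all atomic states and yields exactly twice the value of the upper or lower level.
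\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The Jaynes-Cummings model (JCM)~\cite{JC} is the simplest setting in which one atom turns coherent light into nonclassical light. Its collapses and revivals~\cite{Eberly} reflect the splitting of an intense field into branches, one for each semiclassical dressed state of the atom. This picture is due to Gea-Banacloche~\cite{Gea}, and it was extended to multilevel atoms in Refs.~\cite{Knight,Chumakov}. The branches are known to become squeezed~\cite{Woods}, and Hillery obtained restrictions on nonclassical effects that hold at all times~\cite{Hillery}.

Three-level atoms~\cite{Yoo} allow more initial preparations, and one may ask which gives the most nonclassical light. Hern\'andez-S\'anchez \textit{et al.}~\cite{HS} examined this question for the resonant ladder configuration by plotting the Mandel parameter and the Wigner function for the three bare levels at $\alpha=4$. They ranked the upper level first, and described the light as classical for the intermediate level and mostly classical for the lower one. Selected preparations have since been compared in a related model containing a spin-1 atom~\cite{ElAlaoui}.

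The closest work on the amount of Wigner negativity is that of Uria \textit{et al.}~\cite{Uria}. They computed it numerically for a factorized effective Hamiltonian and found values that can exceed that of a Fock state of equal energy. In their description the field is insensitive to coherences between dressed states. Raza \textit{et al.}~\cite{Raza} studied the growth of negativity with $\alpha$ for the Kerr oscillator, and Horvat and Prosen~\cite{Horvat} found Gaussian statistics for the Wigner function of random states on a compact phase space. To our knowledge, neither an asymptotic law for the negativity nor an optimal atomic state has been established for the JCM with two or three levels.

Here we obtain both, starting from the full Hamiltonian and allowing every atomic density matrix. In Section~\ref{model} we recall the exact solution. In Section~\ref{dynamics} we derive controlled approximations to it. In Section~\ref{nonclassical} we prove that the field is never classical for $t>0$, find the sharp limit on sub-Poissonian statistics, and compute the Wigner negativity; the main statements are Results~5 and~6. Section~\ref{conclusions} contains our conclusions.

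\section{The ladder-type three-level model}\label{model}
We use the model of Ref.~\cite{HS}. At resonance, in the interaction picture and with $\hbar=1$,
\begin{equation}
\hat H=g(\hat I_+\hat a+\hat I_-\hat a^\dagger),\qquad
\hat I_+=\hat I_-^\dagger=\ket3\bra2+\ket2\bra1,\qquad g>0 .
\end{equation}
We label the levels by the eigenvalue $m$ of $\hat I_z=\ket3\bra3-\ket1\bra1$, writing $e_1=\ket3$, $e_0=\ket2$, $e_{-1}=\ket1$. The operators $\hat J_x=(\hat I_++\hat I_-)/\sqrt2$, $\hat J_y=(\hat I_+-\hat I_-)/(\ii\sqrt2)$ and $\hat I_z$ form a spin 1.

The excitation number $\hat N=\hat n+\hat I_z$ is conserved. In the basis $\ket{N-m}e_m$, $m=1,0,-1$, the sector $N\ge0$ has energies $\sigma\Omega_N$, with $\sigma=0,\pm1$, and eigenvectors $u_\sigma(N)$, where
\begin{equation}\label{eig}
\Omega_N=g\sqrt{2N+1},\quad
u_\pm=\frac{(\sqrt N,\pm\sqrt{2N+1},\sqrt{N+1})}{\sqrt{4N+2}},\quad
u_0=\frac{(\sqrt{N+1},0,-\sqrt N)}{\sqrt{2N+1}} .
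\end{equation}
Fock states with negative index are set to zero, and the sector $N=-1$ is stationary. Up to $O(1/(N+1))$, the eigenvectors equal those of $\hat J_x$,
\begin{equation}
v_\pm=\tfrac12(1,\pm\sqrt2,1),\qquad v_0=\tfrac1{\sqrt2}(1,0,-1).
\end{equation}
We call $v_\pm$ bright and $v_0$ dark. The bare levels are
\begin{equation}\label{bare}
\ket2=\frac{v_+-v_-}{\sqrt2},\qquad
\ket3=\frac{v_++v_-}{2}+\frac{v_0}{\sqrt2},\qquad
\ket1=\frac{v_++v_-}{2}-\frac{v_0}{\sqrt2}.
\end{equation}

The initial state is $\ket\alpha\bra\alpha\otimes\rho$, with $\rho$ arbitrary. We take $\alpha>0$, since its phase can be transferred to $\rho$ by a rotation generated by $\hat N$. We write
\begin{gather}
\rho_{\sigma\sigma'}=\braket{v_\sigma|\rho|v_{\sigma'}},\qquad b=\rho_{++}+\rho_{--},\\
p_n=e^{-\alpha^2/2}\frac{\alpha^n}{\sqrt{n!}},\qquad x_n=\frac{n-\alpha^2}{\alpha},\qquad f(x)=\frac{e^{-x^2/4}}{(2\pi)^{1/4}},
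\end{gather}
with $p_n=0$ for $n<0$. Unless stated otherwise, $O$ and $o$ refer to $\alpha\to\infty$. Stirling's formula gives $\sqrt\alpha\,p_n=f(x_n)+o(1)$ uniformly for bounded $x_n$.

For a pure atomic state $\chi=\sum_m\chi_me_m=\sum_\sigma c_\sigma v_\sigma$, the exact solution is $\Psi(t)=\sum_\sigma\Psi_\sigma(t)$, with
\begin{equation}\label{exact}
\Psi_\sigma(t)=\sum_{N\ge0}\sum_{m,m'}e^{-\ii\sigma\Omega_Nt}\,u_\sigma(N)_m\,u_\sigma(N)_{m'}\,p_{N-m'}\chi_{m'}\ket{N-m}e_m ,
\end{equation}
and with the stationary term $p_0\chi_{-1}\ket0e_{-1}$ added to $\Psi_0$. The density operator of the field is linear in $\rho$. Mixed states are therefore covered by applying each estimate below to the eigenvectors of $\rho$ and replacing $c_\sigma c_{\sigma'}^*$ by $\rho_{\sigma\sigma'}$.

\section{Dynamics}\label{dynamics}

\subsection{An approximation valid at all times}
If the frequencies $\Omega_N$ are kept exact, the strong-field approximation of Refs.~\cite{Gea,Knight,Chumakov} is uniform in time. Indeed,
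\[
\sum_N(p_{N-1}-p_N)^2=\alpha^{-2}\sum_Np_N^2(\sqrt N-\alpha)^2\le\alpha^{-2},
\qquad \sum_N\frac{p_N^2}{(N+1)^2}=O(\alpha^{-4}).
\]
We may thus replace $p_{N-m'}$ by $p_N$ and $u_\sigma$ by $v_\sigma$ in Eq.~\eqref{exact}. In norm, and uniformly in $t$,
\begin{align}
\Psi(t)&=\sum_{N,m}p_N\big(e^{-\ii\Omega_Nt\hat J_x}\chi\big)_m\ket{N-m}e_m+O(\alpha^{-1})\label{unif1}\\
&=\sum_{\sigma=\pm}c_\sigma\sum_{N,m}p_Ne^{-\ii\sigma\Omega_Nt}(v_\sigma)_m\ket{N-m}e_m+c_0\ket\alpha v_0+O(\alpha^{-1}).\label{unif2}
\end{align}
Since $\hat N$ is conserved and $|\hat n-\hat N|\le1$, each moment of $(\hat n-\alpha^2)/\alpha$ is $O(1)$ uniformly in $t$, in both the exact and the approximate states.

\subsection{Revival time scale}
Let $\bar\Omega=g\sqrt{2\alpha^2+1}$, and keep $\tau=gt/\sqrt{2\alpha^2+1}$ fixed. With $\hat X=\hat a+\hat a^\dagger$ and the displacement operator $\hat D$, we claim that, up to phases independent of $\chi$,
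\begin{equation}\label{branch}
\Psi_\sigma=\hat D(\alpha e^{-\ii\sigma\tau})\Phi_\sigma,\qquad
\Phi_\sigma\to c_\sigma\,G_\sigma\otimes e^{-\ii\sigma\tau\hat I_z}v_\sigma,\qquad
\|\hat n\Phi_\sigma\|=O(1),
\end{equation}
where $G_\sigma=e^{-\ii\sigma\tau\hat n}e^{\ii\sigma\tau\hat X^2/4}\ket0$. These are the familiar squeezed branches~\cite{Gea,Woods}. The last bound is what will allow us to integrate $|W|$.

To prove Eq.~\eqref{branch}, write the $e_m$ component of $\Psi_\sigma$ as $e^{-\ii\sigma[\bar\Omega t+\tau(\hat n-\alpha^2)]}h(\hat n)\ket\alpha$. The same component of $\Phi_\sigma$ is then $e^{-\ii\sigma\tau\hat n}h(\alpha^2+\alpha\hat Y)\ket0$, with $\hat Y=\hat X+\hat n/\alpha$. By Eq.~\eqref{exact}, $h(n)$ is an amplitude times $e^{-\ii\sigma\omega(n)}$, where
\[
\omega(n)=\Omega_{n+m}t-\bar\Omega t-\tau(n-\alpha^2).
\]
For $\alpha^2/2\le n\le2\alpha^2$ the amplitude is smooth, with $j$th derivative $O(\alpha^{-2j})$, while $\omega'=O((1+|x_n|)/\alpha)$ and $\omega''=O(\alpha^{-2})$. Outside this range $h$ is polynomially bounded in $n$ and $\alpha$, and its contribution is exponentially small. If $\Delta$ denotes the forward difference, it follows that
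\[
\|(\hat a-\alpha)^jh(\hat n)\ket\alpha\|=\alpha^j\|(\Delta^jh)(\hat n)\ket\alpha\|=O(1),\qquad j=0,1,2 .
\]
This gives $\|\hat n\Phi_\sigma\|=O(1)$.

Taylor's formula shows that $h(\alpha^2+\alpha x)\to h_\infty(x)=c_\sigma(v_\sigma)_me^{-\ii\sigma\tau(m-x^2/4)}$ locally uniformly. In the vacuum, $\hat Y$ takes the value $x_n$ with probability $p_n^2$, so $h(\alpha^2+\alpha\hat Y)\ket0-h_\infty(\hat Y)\ket0\to0$. Finally, $\hat Y\to\hat X$ on the common core of finite combinations of Fock states. Hence $h_\infty(\hat Y)\to h_\infty(\hat X)$ strongly, because $h_\infty$ is bounded and continuous~\cite{RS}. This proves Eq.~\eqref{branch}.

\subsection{Long times}\label{long}
At long times the phases $\zeta_N=e^{\ii\Omega_Nt}$ behave as independent random variables. We make this precise by a method used in lattice-point problems~\cite{HB}.

Fix $L>0$ and consider the window $|x_N|\le L$. For large $\alpha$, the numbers $\sqrt{2N+1}$ in this window lie in an interval of length $2L$. Write $2N+1=sj^2$ with $s$ squarefree. Two indices in the window can share $s$ only if $\sqrt s\le2L$, and each $s$ occurs at most $2L+1$ times. Let $\mathcal A$ be the window with all indices having $s\le4L^2$ removed. The number of removed indices is bounded independently of $\alpha$.

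Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$~\cite{Besicovitch}. So are the $\Omega_N$ with $N\in\mathcal A$, which has two consequences.

(a) By Kronecker's theorem, $(\zeta_N)_{N\in\mathcal A}$ comes arbitrarily close to any prescribed set of phases.

(b) Suppose that $T=T(\alpha)$ satisfies
\begin{equation}\label{T}
\ln(gT)/\ln\alpha\to\infty .
\end{equation}
Consider a polynomial of fixed degree $d$ in the $\zeta_N^{\pm1}$, $N\in\mathcal A$, with coefficients bounded by a power of $\alpha$. Its average over $t\in[0,T]$ differs by $o(1)$ from its average over independent uniform phases.

To see (b), note that a nonconstant monomial has frequency $g\nu$, where $\nu=\sum k_N\sqrt{2N+1}$ is a nonzero algebraic integer. It has at most $2^d$ conjugates, each of modulus at most $2d\alpha$, and their product is a nonzero integer. Thus $|\nu|\ge(2d\alpha)^{-2^d}$. The time average of the monomial is at most $2/(gT|\nu|)$, which decays faster than any power of $\alpha$.

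\section{Nonclassical properties}\label{nonclassical}
A state of the field is classical if it is a mixture of coherent states, $\hat\rho_F=\int\ket\beta\bra\beta\,d\mu(\beta)$, with $\mu$ a probability measure. Our first result involves no approximation.

\medskip\noindent\textbf{Result 1.} \textit{For every $\alpha>0$, every $\rho$ and every $t>0$, the field is nonclassical.}

\medskip\noindent\textit{Proof.} Since $\hat H^3=g^2(2\hat N+1)\hat H$,
\[
e^{-\ii\hat Ht}=1-\ii\,\frac{\sin\Omega_{\hat N}t}{\Omega_{\hat N}}\hat H+\frac{\cos\Omega_{\hat N}t-1}{\Omega_{\hat N}^2}\hat H^2 .
\]
Both coefficients are entire functions of $N$ of order $1/2$. Also, $\hat a\ket\alpha=\alpha\ket\alpha$, and $\hat a^{\dagger j}\ket\alpha$ is a polynomial in $\hat n$ applied to $\ket\alpha$. The range of $\hat\rho_F(t)$, which has dimension at most nine, therefore consists of vectors $A(\hat n)\ket\alpha$ with $A$ entire of order at most $1/2$. By Jensen's formula, such a function cannot vanish on an infinite arithmetic progression unless it vanishes identically.

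Suppose that $\hat\rho_F(t)$ is classical, and let $\beta$ lie in the support of $\mu$. Then $\ket\beta$ is orthogonal to the kernel of $\hat\rho_F$, so it lies in the range. This gives a function $A$ with $A(n)=\lambda^n$ for all $n\ge0$, where $\lambda=\beta/\alpha$. The value $\lambda=0$ is excluded, since $A(0)=1$. The function $A(z+1)-\lambda A(z)$ vanishes at all $n\ge0$, hence identically. One zero of $A$ would then produce a progression of zeros, so $A$ has none. By Hadamard's theorem $A$ is constant, and $\beta=\alpha$.

Thus $\hat\rho_F(t)=\ket\alpha\bra\alpha$, and some product $\ket\alpha\chi$ evolves into a product $\ket\alpha\chi'$. Let $m$ be the largest index with $\chi_m\ne0$, and let $U_N$ be the evolution matrix of sector $N$. Since $p_{n+1}/p_n=\alpha/\sqrt{n+1}$, the coefficient of $\ket{N-m}e_m$ gives
\[
\chi'_m=(U_N)_{mm}\chi_m+O(N^{-1/2}),\qquad N\to\infty .
\]
By Eq.~\eqref{eig}, $(U_N)_{mm}$ is either $\cos\Omega_Nt$ or $(1+\cos\Omega_Nt)/2+O(1/N)$. Neither converges, because $\Omega_Nt$ tends to infinity in steps that tend to zero. This is a contradiction. \hfill$\square$

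\subsection{Mandel $\mathcal Q$ parameter}
The Mandel parameter~\cite{Mandel} is $\mathcal Q=(\operatorname{Var}\hat n-\braket{\hat n})/\braket{\hat n}$. Its lowest value is governed by
\[
r=\big[(\operatorname{Tr}\rho\hat I_z)^2+(\operatorname{Tr}\rho\hat J_y)^2\big]^{1/2}\le1 .
\]

\medskip\noindent\textbf{Result 2.} \textit{For every atomic state,}
\begin{equation}\label{Qinf}
\lim_{\alpha\to\infty}\ \alpha\inf_{t\ge0}\mathcal Q(t)=-\sqrt{8/\pi}\;r .
\end{equation}

\noindent\textit{Proof.} We have $\hat n=\hat N-\hat I_z$, and the mean and variance of $\hat N$ are both $\alpha^2+O(1)$. Hence $\operatorname{Var}\hat n-\braket{\hat n}=-2\braket{(\hat N-\alpha^2)\hat I_z}+O(1)$. A rotation by $\vartheta$ about the $x$ axis turns the atomic mean of $\hat I_z$ into $r\cos(\vartheta-\vartheta_0)$, with $\vartheta_0$ determined by $\rho$. Equation~\eqref{unif1} and the moment bounds then give, uniformly in $t$,
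\begin{equation}
\alpha\mathcal Q(t)=-2r\sum_Np_N^2\,x_N\cos(\Omega_Nt-\vartheta_0)+O(\alpha^{-1}).
\end{equation}
The sum is at most $\sum_Np_N^2|x_N|$, which tends to $\sqrt{2/\pi}$. By property (a), each cosine with $N\in\mathcal A$ can be brought simultaneously arbitrarily close to the sign of $x_N$. The other terms contribute at most $\int_{|x|>L}|x|f^2dx+o(1)$ in modulus. Letting $L\to\infty$ proves Eq.~\eqref{Qinf}. \hfill$\square$

\medskip
The upper and lower levels both have $r=1$, so both are optimal at this order. The intermediate level has $r=0$. For it, Eq.~\eqref{eig} gives $\braket{\hat I_z^2}=s_N$ and $\braket{\hat I_z}=-s_N/(2N+1)$ in sector $N$, where $s_N=\sin^2\Omega_Nt$. Therefore, exactly,
\begin{equation}
\braket{\hat n}\mathcal Q=\sum_Np_N^2s_N\frac{4N-2\alpha^2}{2N+1}-\Big(\sum_N\frac{p_N^2s_N}{2N+1}\Big)^2 .
\end{equation}
Even this becomes negative for the amplitude $\alpha=4$ used in Ref.~\cite{HS}. By Kronecker's theorem, there is a sequence of times along which, modulo $2\pi$, $gt\sqrt{15}\to\pi/2$ and $gt\sqrt s\to0$ for every other squarefree $s$. Then $s_N\to1$ for $N=7,67,187,\dots$, and $s_N\to0$ otherwise. The limit of $\braket{\hat n}\mathcal Q$ is at most $-\frac4{15}p_7^2+2\sum_{N\ge67}p_N^2$. This is negative, since $p_7^2>0.005$ and the tail sum is below $e^{16}2^{-67}$.

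\subsection{Wigner distribution}
With the displaced parity $\hat\Pi(\beta)=\hat D(2\beta)(-1)^{\hat n}$~\cite{Royer}, define
\[
W_{\Phi\Psi}(\beta)=\frac2\pi\braket{\Phi|\hat\Pi(\beta)|\Psi}
\]
for atom-field vectors $\Phi$ and $\Psi$. The Wigner function of the field is $W=W_{\Psi\Psi}$, averaged over the eigenvectors of $\rho$. We measure its negativity by~\cite{Kenfack}
\begin{equation}
\delta(t)=\int|W(\beta)|\,d^2\beta-1 ,
\end{equation}
and write $\delta_j$ when the atom starts in $\ket j$.

We need three estimates. First, Moyal's identity gives $\|W_{\Phi\Psi}\|_2\le\|\Phi\|\|\Psi\|/\sqrt\pi$, so by the Cauchy-Schwarz inequality
\begin{equation}\label{in}
\int_{|\beta|<R}|W_{\Phi\Psi}|\,d^2\beta\le R\,\|\Phi\|\|\Psi\| .
\end{equation}
Second, iterating $2\beta\hat\Pi=\hat a\hat\Pi+\hat\Pi\hat a$ bounds $\|\beta^kW_{\Phi\Psi}\|_2$ in the same way. For $k\ge2$ this yields
\begin{equation}\label{out}
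\int_{|\beta|>R}|W_{\Phi\Psi}|\,d^2\beta\le\frac{R^{1-k}}{\sqrt{k-1}}\,\max_{0\le j\le k}\|\hat a^{\dagger j}\Phi\|\,\|\hat a^{k-j}\Psi\| .
\end{equation}
For $\Phi=\Psi=\Psi(t)$ the maximum is $(1+o(1))\alpha^k$. Taking $R=\alpha$ with $k$ arbitrarily large, and then $R=\alpha^{3/2}$ with $k=2$, we find, uniformly in $t$,
\begin{equation}\label{tails}
\int_{|\beta|>\alpha}|W|\,d^2\beta=o(\alpha),\qquad
\int_{|\beta|>\alpha^{3/2}}|W|\,d^2\beta=O(\sqrt\alpha).
\end{equation}
In particular, $\delta(t)\le(1+o(1))\alpha$ at all times.

Third, if $\Phi=\ket\alpha v_0$, and both $\Psi$ and $\alpha^{-1}(\hat n-\alpha^2)\Psi$ have norm $O(1)$, then
\begin{equation}\label{dark}
\|W_{\Phi\Psi}\|_1=O(\sqrt\alpha).
\end{equation}
Indeed, $|W_{\Phi\Psi}(\beta)|=(2/\pi)|\braket{2\beta-\alpha|\psi}|$, where $\psi=\sum_n\psi_n\ket n$ is the $v_0$ component of $\Psi$. The weight $\varpi(\beta)=1+(|\beta|^2-\alpha^2)^2/\alpha^2$ satisfies $\int\varpi^{-1}d^2\beta\le\pi^2\alpha$ and
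\[
\int\varpi\,|\braket{\beta|\psi}|^2d^2\beta=\pi\sum_n|\psi_n|^2\Big[1+\frac{(n+1-\alpha^2)^2+n+1}{\alpha^2}\Big]=O(1).
\]
The Cauchy-Schwarz inequality gives Eq.~\eqref{dark}.

These estimates already relate the three bare levels at all times.

\medskip\noindent\textbf{Result 3.} \textit{Let $t_0=\pi/(2\bar\Omega)$. For $j=1,3$, uniformly in $t\ge0$,}
\begin{equation}
\delta_j(t+t_0)=\tfrac12\delta_2(t)+O(\sqrt\alpha).
\end{equation}

\noindent\textit{Proof.} We have $|\Omega_Nt_0-\pi/2|\le\pi|x_N|/(2\alpha)$. By Eqs.~\eqref{bare} and~\eqref{unif1}, the state at time $t_0$ is $\ket\alpha(-\ii\ket2\pm v_0)/\sqrt2+O(\alpha^{-1})$. By Eq.~\eqref{unif2}, at time $t+t_0$ it is
\[
\big(-\ii\Psi^{(2)}(t)\pm\ket\alpha v_0\big)/\sqrt2+O(\alpha^{-1}),
\]
where $\Psi^{(2)}$ evolves from $\ket\alpha\ket2$. Now use Eq.~\eqref{in} with $R=\alpha^{3/2}$ for the error, Eq.~\eqref{dark} for the cross term, and Eq.~\eqref{tails} outside that disk. The coherent term contributes at most $1/2$. \hfill$\square$

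\medskip
On the revival time scale the negativity has a closed form.

\medskip\noindent\textbf{Result 4.} \textit{For every $\rho$ and every fixed $\tau\ge0$,}
\begin{equation}\label{revival}
\lim_{\alpha\to\infty}\delta=\frac4\pi\Big[|\rho_{+-}|\,B(\tau)\sin^2\tau+\frac{|\rho_{+0}|+|\rho_{-0}|}{\sqrt2}\,B_0(\tau)\,|\sin\tau|\Big],
\end{equation}
\textit{where}
\begin{equation}
B(\tau)=\Big[1+\big(\tau\cos2\tau+\tfrac12\tau^2\sin2\tau\big)^2\Big]^{1/4},\qquad
B_0(\tau)=\big(1+\tfrac14\tau^2\big)^{1/4}.
\end{equation}

\noindent\textit{Proof.} Put $\beta_\sigma=\alpha e^{-\ii\sigma\tau}$. Up to a constant phase,
\[
W_{\Psi_\sigma\Psi_{\sigma'}}(\beta)=e^{2\ii\operatorname{Im}[\beta(\beta_\sigma-\beta_{\sigma'})^*]}\,W_{\Phi_\sigma\Phi_{\sigma'}}\Big(\beta-\frac{\beta_\sigma+\beta_{\sigma'}}2\Big).
\]
By Eqs.~\eqref{branch} and~\eqref{in}, and Eq.~\eqref{out} with $k=2$, the function $W_{\Phi_\sigma\Phi_{\sigma'}}$ converges in $L^1$ to
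\[
c_\sigma^*c_{\sigma'}\braket{v_\sigma|e^{\ii(\sigma-\sigma')\tau\hat I_z}|v_{\sigma'}}\,W_{G_\sigma G_{\sigma'}} .
\]
The diagonal limits are positive Gaussians of total weight one. The atomic overlap has modulus $\sin^2\tau$ for the pair $(+,-)$ and $|\sin\tau|/\sqrt2$ for the pairs $(\pm,0)$. If $\sin\tau=0$, these vanish and the result follows.

Otherwise, the three points $\beta_\sigma$ and their three midpoints are separated by distances of order $\alpha$, so the six $L^1$ norms add in the limit. Each pair contributes twice the real part of a function with increasingly rapid fringes. Since the mean of $|\cos|$ is $2/\pi$, its contribution tends to $4/\pi$ times the $L^1$ norm of the envelope.

It remains to find $\|W_{GG'}\|_1$ for centered pure Gaussian states $G$, $G'$. The function $F=|W_{GG'}|$ is a centered Gaussian with $F(0)=(2/\pi)|\braket{G|G'}|$ and $\int F^2=1/\pi$. Thus
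\[
\int F=\frac{2\int F^2}{F(0)}=\frac1{|\braket{G|G'}|}=\Big[\det\frac{V+V'}2\Big]^{1/4},
\]
where $V$ and $V'$ are the covariance matrices, normalized to the identity for the vacuum. The matrix $V_+$ of $G_+$ is $\big(\begin{smallmatrix}1&\tau\\ \tau&1+\tau^2\end{smallmatrix}\big)$ rotated by $-\tau$. It has determinant $1$, trace $2+\tau^2$, and off-diagonal entry $\tau\cos2\tau+\frac12\tau^2\sin2\tau$. The matrix $V_-$ differs only in the sign of that entry, and $V_0$ is the identity. The norms are therefore $B$ and $B_0$. \hfill$\square$

\medskip
For the bare levels, Eq.~\eqref{revival} reduces to two cases.

\medskip\textbf{Case I}: intermediate level,
\begin{equation}
\delta_2\to\frac2\pi B(\tau)\sin^2\tau .
\end{equation}

\textbf{Case II}: upper or lower level,
\begin{equation}
\delta_{1},\,\delta_3\to\frac1\pi B(\tau)\sin^2\tau+\frac2\pi B_0(\tau)|\sin\tau| .
\end{equation}

The intermediate level is ahead exactly when $B|\sin\tau|>2B_0$. This fails for small $\tau$, but it holds at $\tau=8\pi/3$, where the two sides are about $5.1$ and $4.2$. Along $\tau=\pi/3+k\pi$ the ratio of the two limits tends to $2$. We note that the snapshots of Ref.~\cite{HS}, taken at $gt=18$ and $45$, correspond to $\tau\approx\pi$ and $5\pi/2$. These are zeros of the term $\tau^2\sin2\tau$ that produces the reversal.

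\subsection{Wigner negativity at long times}
For $0<\varphi<\pi/2$, set $S=\sin2\varphi$, $\kappa=(\sqrt{1+S^2}-S)^2$, $\lambda_k=(1-\kappa)\kappa^k$, and
\begin{equation}\label{M}
M=\begin{pmatrix}\rho_{++}\cos^2\varphi&-\rho_{-+}\sin^2\varphi\\-\rho_{+-}\sin^2\varphi&\rho_{--}\cos^2\varphi\end{pmatrix}.
\end{equation}
Define
\begin{equation}\label{C}
C(\rho)=\frac{2}{\pi^{3/2}}\int_0^{\pi/2}\!d\varphi\,\sqrt S\int_0^\infty\frac{dv}{v^2}\Big[1-\prod_{k=0}^\infty\frac1{\det(1+v^2\lambda_kMM^\dagger)}\Big].
\end{equation}

\medskip\noindent\textbf{Result 5.} \textit{For every $\rho$ and every $T(\alpha)$ satisfying Eq.~\eqref{T},}
\begin{equation}\label{law}
\lim_{\alpha\to\infty}\frac1T\int_0^T\Big|\frac{\delta(t)}\alpha-C(\rho)\Big|\,dt=0 .
\end{equation}
\textit{Thus $\delta(t)=[C(\rho)+o(1)]\alpha$ for all but a vanishing fraction of times.}

\medskip\noindent\textit{Proof.} We regard $t$ as a uniform random variable on $[0,T]$.

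\medskip\textit{Step 1: reduction to the bright part.} Fix $L$, take $\mathcal A$ from Section~\ref{long}, and put
\[
\Psi_L=\alpha^{-1/2}\sum_{\sigma=\pm}c_\sigma\sum_{N\in\mathcal A}\sum_mf(x_N)\,\zeta_N^{-\sigma}(v_\sigma)_m\ket{N-m}e_m .
\]
Its distance from the bright term of Eq.~\eqref{unif2} is at most $\epsilon_L+o(1)$, where $\epsilon_L^2=\int_{|x|>L}f^2dx$. Let $w(z)=\alpha W_{\Psi_L\Psi_L}(\alpha z)$, averaged over the eigenvectors of $\rho$. Equations~\eqref{in}, \eqref{tails} and~\eqref{dark}, together with Moyal's identity, give uniformly in $t$
\begin{equation}\label{reduce}
\Big|\frac\delta\alpha-\int_{|z|<1}|w|\,d^2z\Big|\le2\epsilon_L+o(1),\qquad\int w^2d^2z\le\frac{1+o(1)}\pi .
\end{equation}

\textit{Step 2: matrix elements of the parity.} Write $z=e^{\ii\theta}\cos\varphi$. This is the midpoint of the chord joining $e^{\ii(\theta\pm\varphi)}$, as in Berry's construction~\cite{Berry}. For fixed $\varphi$, uniformly for bounded $x=x_n$ and $y=x_{n'}$, we claim that
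\begin{equation}\label{parity}
\alpha\braket{n|\hat\Pi(\alpha z)|n'}=\frac{e^{\ii(n-n')\theta}}{\sqrt{\pi S}}\cos\big[\gamma-(n+n')\varphi-q(x,y)\big]+o(1),
\end{equation}
where
\[
\gamma=\alpha^2S-\varphi+\frac\pi4,\qquad q(x,y)=\frac{(x^2+y^2)\cos2\varphi+2xy}{4S}.
\]
By rotation it suffices to take $\theta=0$. For real $\beta$, the operator $\hat\Pi(\beta)$ maps a Bargmann function $F(\xi)$ to $e^{2\beta(\xi-\beta)}F(2\beta-\xi)$. Cauchy's formula on the circle $\xi=\alpha e^{\ii u}$ gives
\[
\braket{n|\hat\Pi(\alpha\cos\varphi)|n'}=\frac{p_{n'}}{p_n}\int_{-\pi}^{\pi}\frac{du}{2\pi}\,e^{2\alpha^2\cos\varphi\,(e^{\ii u}-\cos\varphi)}(2\cos\varphi-e^{\ii u})^{n'}e^{-\ii nu}.
\]
The halves $u>0$ and $u<0$ are complex conjugates. On the first, set $u=\varphi+s/\alpha$ and
\[
\ell=|2\cos\varphi-e^{\ii u}|^2=1+4\cos\varphi\,(\cos\varphi-\cos u)\in[0,9].
\]
The integrand has modulus $(\ell e^{1-\ell})^{n'/2}e^{\alpha y(\ell-1)/2}$. On $[0,9]$, the function $\ell-1-\ln\ell$ is at least a positive multiple of $(\ell-1)^2$, and $|\ell-1|$ is comparable to $|s|/\alpha$ for $u\in[0,\pi]$. The modulus is therefore dominated by a fixed Gaussian in $s$. For bounded $s$, expansion shows that the integrand is
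\[
e^{\ii[\alpha^2S-(n+n')\varphi]}\exp\big[-\tfrac12\Lambda s^2-\ii s(x+ye^{2\ii\varphi})+o(1)\big],\qquad
\Lambda=1-e^{4\ii\varphi}=2Se^{\ii(2\varphi-\pi/2)} .
\]
The Gaussian integral over $s$ equals $\sqrt{2\pi/\Lambda}\,e^{-\ii q+(y^2-x^2)/4}$, while $p_{n'}/p_n=e^{(x^2-y^2)/4}+o(1)$. Dominated convergence gives Eq.~\eqref{parity}.

\medskip\textit{Step 3: limiting law of $w$.} Insert Eq.~\eqref{parity} with $n=N-m$ and $n'=N'-m$. The sum over $m$ produces $\braket{v_\sigma|e^{2\ii\varphi\hat I_z}|v_{\sigma'}}$, which is $\cos^2\varphi$ for $\sigma=\sigma'$ and $-\sin^2\varphi$ otherwise. This is the origin of $M$. With $K(x,y)=f(x)f(y)e^{-\ii q(x,y)}$, we obtain
\begin{align}
w(z)&=\frac2{\pi\sqrt{\pi S}}\operatorname{Re}\big(e^{\ii\gamma}Z_\alpha[K]\big)+\mathcal R,\label{wZ}\\
Z_\alpha[K]&=\frac1\alpha\sum_{\sigma,\sigma'=\pm}M_{\sigma\sigma'}\sum_{N,N'\in\mathcal A}K(x_N,x_{N'})\,\zeta_N^{\sigma}e^{\ii N(\theta-\varphi)}\,\zeta_{N'}^{-\sigma'}e^{-\ii N'(\theta+\varphi)} .
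\end{align}
The remainder $\mathcal R$ is a sum of four forms $\sum R_{NN'}\zeta_N^\sigma\zeta_{N'}^{-\sigma'}$ whose coefficients are time independent and uniformly $o(1/\alpha)$. For independent phases, the mean square of such a form is at most
\begin{equation}\label{ms}
\Big(\sum_N|R_{NN}|\Big)^2+2\sum_{N,N'}|R_{NN'}|^2\le3|\mathcal A|^2\max|R_{NN'}|^2 .
\end{equation}
Since $|\mathcal A|=O(\alpha)$, property (b) shows that $\mathcal R\to0$ in mean square. By the same bound, a uniform change of $K$ by $\varepsilon$ on $[-L,L]^2$ changes $Z_\alpha$ by $O(L\varepsilon)+o(1)$ in root mean square. To find the limiting law we may therefore approximate $K$ by polynomials.

For a polynomial kernel, $Z_\alpha$ is a fixed bilinear expression in the sums
\[
\Xi(h,\vartheta)=\alpha^{-1/2}\sum_{N\in\mathcal A}h(x_N)\,\zeta_Ne^{\ii N\vartheta},
\]
with $h$ a real polynomial. The first factor is $\Xi(h,\theta-\varphi)$ or $\Xi(h,\varphi-\theta)^*$, and the second is $\Xi(h',\theta+\varphi)^*$ or $\Xi(h',-\theta-\varphi)$.

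For independent phases these sums have zero mean and $\E\,\Xi\,\Xi'=0$. The covariance $\E\,\Xi(h,\vartheta)\Xi(h',\vartheta')^*$ tends to $\int_{-L}^Lhh'dx$ if $\vartheta=\vartheta'$ modulo $2\pi$. Otherwise it tends to zero, by summation by parts. Joint cumulants of order $k\ge3$ are $O(\alpha^{1-k/2})$. All moments thus converge to those of circular complex Gaussian variables, independent for distinct angles. By property (b) the same holds for the time average, and convergence to Gaussian moments implies convergence in law.

For almost every $z$, the four angles $\pm\theta\pm\varphi$ are distinct. Let $K_L$ be the restriction of $K$ to $[-L,L]^2$, with coefficients $K_{ij}$ in a basis of real orthonormal polynomials. Then $Z_\alpha[K]$ converges in law to
\[
Z[K_L]=\sum_{\sigma,\sigma',i,j}M_{\sigma\sigma'}K_{ij}\,\xi_{\sigma i}\,\eta_{\sigma'j},
\]
where the $\xi$ and $\eta$ are independent circular complex Gaussians of unit variance. This definition extends linearly to any square-integrable kernel $k$, with $\E|Z[k]|^2=\|M\|^2\|k\|_2^2$ and $\|M\|^2=\operatorname{Tr}MM^\dagger\le1$.

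For almost every pair $(z,z')$, all eight angles are distinct, so the convergence is joint and the two limits are independent. Each limit is invariant under multiplication by a phase. Passing to subsequences along which the factors $e^{\ii\gamma}$ converge shows that they do not affect the limiting law.

\medskip\textit{Step 4: self-averaging.} For $\Theta>0$, consider $\int_{|z|<1}\min(|w|,\Theta)\,d^2z$. By Step~3 and bounded convergence, its mean converges to the value given by the limiting law, and its variance tends to zero. By Eq.~\eqref{reduce}, removing the cutoff changes it by at most $(1+o(1))/(\pi\Theta)$.

We now let $\alpha$, $\Theta$ and $L$ tend to infinity, in that order. Using $\|K-K_L\|_2\le\sqrt2\,\epsilon_L$ and $d^2z=\frac12S\,d\varphi\,d\theta$, we obtain Eq.~\eqref{law} with
\begin{equation}\label{C2}
C(\rho)=\frac2{\sqrt\pi}\int_0^{\pi/2}\sqrt S\;\E\big|\operatorname{Re}Z[K]\big|\,d\varphi .
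\end{equation}

\textit{Step 5: evaluation.} As an integral operator, $KK^\dagger$ is unitarily equivalent to the kernel $f(x)f(x')e^{-(x-x')^2/(8S^2)}$. This is a Gaussian density matrix, so its spectrum is geometric by Mehler's formula. Its purity is $S/\sqrt{1+S^2}=(1-\kappa)/(1+\kappa)$, which identifies the eigenvalues as the $\lambda_k$.

By the singular value decomposition, $Z[K]$ has the law of $\sum_ia_i\xi_i\eta_i$, where the $a_i^2$ are the products of the $\lambda_k$ with the eigenvalues of $MM^\dagger$. Conditionally on $\eta$, its real part is a centered Gaussian of variance $\frac12\sum_ia_i^2|\eta_i|^2$. Hence
\[
\E\,e^{2\ii v\operatorname{Re}Z}=\prod_i(1+v^2a_i^2)^{-1}.
\]
The identity $|x|=\pi^{-1}\int_0^\infty(1-\cos2vx)\,v^{-2}dv$ turns Eq.~\eqref{C2} into Eq.~\eqref{C}. \hfill$\square$

\medskip
The values of $W$ follow a bilinear Gaussian law rather than the Gaussian law of Ref.~\cite{Horvat}. The reason is that the state occupies a ring of fixed width, so only the two ends of one chord contribute at each point.

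\subsection{Optimal atomic state}
\noindent\textbf{Result 6.} \textit{Let $C_*$ be the value of $C$ for the intermediate level. Then $0.39<C_*<0.46$, and every atomic state satisfies}
\begin{equation}\label{opt}
0.23\,b\le C(\rho)\le b\,C_* .
\end{equation}
\textit{A pure state attains the maximum $C_*$ if and only if $|c_+|^2=|c_-|^2=1/2$. The upper and lower levels give exactly $C_*/2$, and only the dark state gives $C=0$.}

\medskip\noindent\textit{Proof.} Since $Z$ is linear in $M$, Eq.~\eqref{C2} shows that $C$ is convex and positively homogeneous in the bright block of $\rho$. For the upper bound it therefore suffices to consider pure states with $b=1$. Put $y=2|c_+c_-|^2\le1/2$. For $u>0$,
\[
D_\varphi(u,y)\equiv\det(1+uMM^\dagger)=1+u(\cos^4\varphi-y\cos2\varphi)+\tfrac14u^2y^2\cos^22\varphi .
\]
The reflection $\varphi\to\bar\varphi=\pi/2-\varphi$ preserves $S$ and the $\lambda_k$. Moreover,
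\[
\frac{D_\varphi(u,y)+D_{\bar\varphi}(u,y)}2=1+\frac u2(\cos^4\varphi+\sin^4\varphi)+\frac{u^2y^2}4\cos^22\varphi\le D_\varphi(u,\tfrac12)=D_{\bar\varphi}(u,\tfrac12),
\]
with strict inequality if $y<1/2$ and $\varphi\ne\pi/4$. With $u_k=v^2\lambda_k$, two applications of the arithmetic-geometric mean inequality give
\begin{align*}
\frac12\Big[\prod_kD_\varphi(u_k,y)^{-1}+\prod_kD_{\bar\varphi}(u_k,y)^{-1}\Big]
&\ge\prod_k\big[D_\varphi(u_k,y)D_{\bar\varphi}(u_k,y)\big]^{-1/2}\\
&\ge\prod_kD_\varphi(u_k,\tfrac12)^{-1}.
\end{align*}
Inserting this in Eq.~\eqref{C} shows that the maximum occurs exactly at $y=1/2$. By Eq.~\eqref{bare}, the normalized bright parts of all three bare levels have $y=1/2$. Their weights are $b=1$ for $\ket2$ and $b=1/2$ for $\ket1$ and $\ket3$.

For the numerical bounds, Step~5 gives $\E|\operatorname{Re}Z|=\pi^{-1/2}\,\E(\sum_ia_i^2|\eta_i|^2)^{1/2}$, with $\sum_ia_i^2=\|M\|^2$. Concavity of the square root and $\E|\eta_i|=\sqrt\pi/2$ imply
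\[
\tfrac12\|M\|\le\E|\operatorname{Re}Z|\le\pi^{-1/2}\|M\| .
\]
Let $I=\int_0^{\pi/2}\sqrt S\,d\varphi=\sqrt{2/\pi}\,\Gamma(3/4)^2=1.198\ldots$ In general $\|M\|\ge b\cos^2\varphi/\sqrt2$, so $C\ge bI/(2\sqrt{2\pi})\ge0.23\,b$.

For the intermediate level, $\|M\|^2=\frac12-\frac14S^2$ lies in $[\frac14,\frac12]$ and has mean $7/20$ under the weight $\sqrt S/I$. By concavity, the mean of $\|M\|$ lies between $0.58$ and $0.60$. Hence $0.58\,I/\sqrt\pi\le C_*\le1.2\,I/\pi$, which gives the stated range. \hfill$\square$

\medskip
In the factorized description of Ref.~\cite{Uria} the field is a mixture of the branches, so by convexity a single dressed state would be optimal. In the full model, $v_+$ and $v_-$ are strictly worse than their balanced superpositions. The difference comes from the photon-number shift in $\ket{N-m}$, which produces the off-diagonal entries of $M$.

The same proof covers the resonant two-level JCM. There $m\in\{1,0\}$, $\Omega_N=g\sqrt N$ and $v_\pm=(1,\pm1)/\sqrt2$, and there is no dark state. Section~\ref{long} applies with $N$ in place of $2N+1$, and the overlaps in Step~3 become $e^{\ii\varphi}\cos\varphi$ and $\ii e^{\ii\varphi}\sin\varphi$. Result~5 therefore holds with the replacements $\cos^2\varphi\to\cos\varphi$ and $-\sin^2\varphi\to\ii\sin\varphi$ in Eq.~\eqref{M}. For pure states the mean of the two determinants is now $1+u/2+u^2y^2/4$, and both equal $(1+u/4)^2$ at $y=1/2$. The excited and ground states are thus optimal, and the dressed states are not.

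\section{Conclusions}\label{conclusions}
We have determined how the atomic initial condition controls the nonclassicality of light in the resonant ladder-type JCM. No preparation leaves the field classical at any positive time. Table~\ref{table} collects the strong-field results.

\begin{table}[h]
\centering
\caption{Strong-field limits for selected atomic initial conditions.}
\begin{tabular}{|c|c|c|c|c|}
\hline
& Upper & Intermediate & Lower & Best over all $\rho$\\
\hline
$\alpha\inf_t\mathcal Q(t)$ & $-\sqrt{8/\pi}$ & $0$ & $-\sqrt{8/\pi}$ & $-\sqrt{8/\pi}$\\
\hline
Long-time $\delta/\alpha$ & $C_*/2$ & $C_*$ & $C_*/2$ & $C_*$\\
\hline
\end{tabular}
\label{table}
\end{table}

The two indicators rank the bare levels in opposite ways. Sub-Poissonian statistics favors the outer levels, but it fades as $1/\alpha$. Wigner negativity grows in proportion to $\alpha$ and is maximized by the intermediate level, so the ranking of Ref.~\cite{HS} does not carry over to it.

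All results assume a lossless cavity. Result~1 holds at every nonzero amplitude, whereas Results~2--6 are asymptotic and do not give error bars at $\alpha=4$. The averaging time in Eq.~\eqref{T} is sufficient for our proof, and we have not determined the shortest time after which Eq.~\eqref{law} applies. The advantage of the intermediate level does not depend on such long times: Result~3 is uniform in time, and Result~4 exhibits the reversal on the revival time scale.

\begin{thebibliography}{99}
\bibitem{JC} E. T. Jaynes and F. W. Cummings, Proc. IEEE \textbf{51}, 89 (1963).
\bibitem{Eberly} J. H. Eberly, N. B. Narozhny, and J. J. S\'anchez-Mondrag\'on, Phys. Rev. Lett. \textbf{44}, 1323 (1980).
\bibitem{Gea} J. Gea-Banacloche, Phys. Rev. A \textbf{44}, 5913 (1991).
\bibitem{Knight} P. L. Knight and B. W. Shore, Phys. Rev. A \textbf{48}, 642 (1993).
\bibitem{Chumakov} S. M. Chumakov, A. B. Klimov, and J. J. S\'anchez-Mondrag\'on, Phys. Rev. A \textbf{49}, 4972 (1994).
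\bibitem{Woods} C. W. Woods and J. Gea-Banacloche, J. Mod. Opt. \textbf{40}, 2361 (1993).
\bibitem{Hillery} M. Hillery, Phys. Rev. A \textbf{31}, 338 (1985); \textbf{39}, 1556 (1989).
\bibitem{Yoo} H.-I. Yoo and J. H. Eberly, Phys. Rep. \textbf{118}, 239 (1985).
\bibitem{HS} L. Hern\'andez-S\'anchez, A. Flores-Rosas, S. Mendoza V\'asquez, I. Ramos-Prieto, F. Soto Eguibar, and H. M. Moya-Cessa, \textit{Impact of atomic initial conditions on nonclassicality of the light in the ladder-type three-level Jaynes-Cummings model}, arXiv:2407.07558 (2024).
\bibitem{ElAlaoui} B. El Alaoui, A. Slaoui, and R. Ahl Laamara, \textit{Dynamics of nonclassicality in a generalized Tavis Cummings model with XY spin $(1/2,1)$ atomic interactions}, arXiv:2609.23648 (2026).
\bibitem{Uria} M. Uria, A. Maldonado-Trapp, C. Hermann-Avigliano, and P. Solano, \textit{Emergence of non-Gaussian coherent states through nonlinear interactions}, arXiv:2201.06042 (2022).
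\bibitem{Raza} M. Raza, J. B. DeBrota, A. Shlosberg, N. Lordi, and I. H. Deutsch, \textit{Robust negativity in the quantum-to-classical transition of Kerr dynamics}, arXiv:2602.05223 (2026).
\bibitem{Horvat} M. Horvat and T. Prosen, \textit{Wigner function statistics in classically chaotic systems}, arXiv:quant-ph/0601165.
\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics I} (Academic Press, 1980), Theorems VIII.20 and VIII.25.
\bibitem{HB} D. R. Heath-Brown, Acta Arith. \textbf{60}, 389 (1992); C. P. Hughes and Z. Rudnick, Int. Math. Res. Not. \textbf{2004}, 637 (2004).
\bibitem{Besicovitch} A. S. Besicovitch, J. London Math. Soc. \textbf{15}, 3 (1940).
\bibitem{Mandel} L. Mandel, Opt. Lett. \textbf{4}, 205 (1979).
\bibitem{Royer} A. Royer, Phys. Rev. A \textbf{15}, 449 (1977).
\bibitem{Kenfack} A. Kenfack and K. \.Zyczkowski, J. Opt. B \textbf{6}, 396 (2004).
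\bibitem{Berry} M. V. Berry, Philos. Trans. R. Soc. London A \textbf{287}, 237 (1977).
\end{thebibliography}

\end{document}
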